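# A short proof of Amann's localization theorem for function spaces on singular manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amann proved that the weighted Sobolev, Bessel potential and Besov spaces of tensor fields on a singular Riemannian manifold with boundary are retracts of $\ell_p$-sums of the classical spaces on $\mathbb R^m$ and on the half-space. We give a short proof for all real orders. The $\ell_p$-sum is itself the weighted space of a flat, disconnected manifold. The retraction, the coretraction and their transposes then become operators of one kind, and one $L_p$ estimate and two identities bound all of them. The trace, embedding, interpolation and multiplier theorems follow without any change of coordinates.

## 1. Introduction

The main result of [A1] is the localization, or retraction–coretraction, theorem. It appears there as Theorems 5.1, 6.1, 6.3, 7.1 and 11.1, and in final form as Theorem 12.1. It says that invariantly defined weighted spaces on a singular manifold are described in charts by unweighted Euclidean spaces. The other results of [A1] rest on it.

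### Previous proofs

For complete manifolds of bounded geometry without boundary or weights, the theory is due to Triebel [T2, Chapter 7]. Große and Schneider [GS] extend it to general atlases and vector bundles, using the Euclidean multiplier and diffeomorphism theorems. They obtain traces in Fermi coordinates, as does the recent monograph [VSD]. Fermi coordinates are also used for manifolds with boundary in [AGN, GN]. Weights can be removed by a conformal change of metric (see [KN]), after which the unweighted theorem still has to be proved.

The full statement includes weights, boundary, tensor fields and negative orders. The simplest earlier proof of it known to me is Amann's, in [A1] and its sequel [A2].

### What is new

The theorems are Amann's; the contribution is the proof. We put the manifold and the disjoint union of its model spaces on an equal footing and prove one lemma that is symmetric in the two. This removes the following steps.

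| In [A1] | Here |
|---|---|
| Uniform two-sided comparison of higher covariant and partial derivatives (Lemma 3.1(iv)) | The first-order identity (6) |
| Separate treatment of the retraction, the coretraction and their two transposes (Theorems 5.1, 6.1, 11.1) | One estimate, of order zero |
| Negative orders through interpolation of spaces with vanishing boundary values (Theorems 11.1, 12.1) | The transposition identity (5) |
| Uniform bounds for coordinate changes, and sums over neighbouring charts (Lemma 3.2, Sections 8–10) | Not needed |

We also use no special coordinates, no conformal transformation formula, and no Euclidean diffeomorphism theorem. There are two small by-products. Amann's hypothesis (2.1)(ii) on coordinate changes is never used. The exceptional negative orders of his Theorem 12.1 need not be excluded, provided the half-space spaces are defined by the same duality as the spaces on the manifold.

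The individual ingredients are familiar. The maps $\varphi$ and $\psi$ below, and the use of $\ell_p$ interpolation, are from [A1]. Kohr and Nistor [KN] prove multiplication estimates by induction on a first-order Leibniz rule. Operators built from cut-offs and diffeomorphisms are studied for another purpose in [BDK]. Treating a family of manifolds as one disconnected manifold is a known way to obtain uniform estimates; compare [DLN].

Section 2 states the theorem, and Section 3 contains the whole proof. Sections 4 and 5 derive the principal consequences.

## 2. Statement

Scalars are $\mathbb K=\mathbb R$ or $\mathbb C$. Real spaces are complexified for complex interpolation. We put $\mathbb N=\{0,1,\dots\}$, $Q=(-1,1)^m$ and $\mathbb H^m=\{x\in\mathbb R^m:x^1\ge0\}$.

### Manifolds and bundles

Fix a countable set $J$. For each $j\in J$ fix a number $\rho_j>0$ and a model space $\mathbb X_j\in\{\mathbb R^m,\mathbb H^m\}$, and put $Q_j=Q\cap\mathbb X_j$. A family of smooth matrix functions $f_j$ on $Q_j$ is *bounded* if $\sup_j\|\partial^\alpha f_j\|_\infty<\infty$ for every $\alpha$. Constants in $\lesssim$ and $\sim$ do not depend on $j$ or on the section being estimated.

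A *charted manifold* is a Riemannian manifold $(M,g)$, possibly with boundary, with a smooth function $\rho>0$ and charts $\kappa_j$ from open sets $U_j$ onto $Q_j$, such that:

- **(M1)** the number of sets $U_j$ containing a point is uniformly bounded;
- **(M2)** $\rho\sim\rho_j$ on $U_j$;
- **(M3)** the matrix of $g$ in the chart $\kappa_j$ is $\rho_j^2h_j$, where $(h_j)$ and $(h_j^{-1})$ are bounded.

The charts need not cover $M$. Every singular manifold of [A1], with any singularity datum, is charted. This follows from conditions (2.1)(i) and (iii)–(vi) there, since $h_j=(\kappa_{j*}\rho/\rho_j)^2\,\kappa_{j*}(\rho^{-2}g)$.

A *bundle of degree $d$* is a vector bundle $V\to M$ with a fibre metric, a connection, and a frame over each $U_j$, subject to the following condition. If $u_j:Q_j\to E=\mathbb K^{\operatorname{rank}V}$ denotes the components of a section $u$, then

$$
|u|\circ\kappa_j^{-1}\sim\rho_j^{-d}|u_j|,\qquad (\nabla u)_j=\partial u_j+\Gamma_ju_j,\qquad (\Gamma_j)\text{ is bounded}. \tag{1}
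$$

The Christoffel symbols of $\rho_j^2h_j$ equal those of $h_j$, which are polynomials in $h_j^{-1}$ and $\partial h_j$. So $TM$, with the coordinate frames and the Levi-Civita connection, has degree $-1$. Degrees change sign under duality and add under tensor products. Thus Amann's bundle of $(\sigma,\tau)$-tensors has degree $\tau-\sigma$, and $V\otimes T^*M$ has degree $d+1$. From now on, every bundle is assumed to have a degree.

### The spaces

The definitions are those of [A1]. Let $\mathcal D(V)$ be the smooth compactly supported sections, and $\mathring{\mathcal D}(V)$ those supported in the interior of $M$. Let $\mathcal D'(V)$ be the weak\* dual of $\mathring{\mathcal D}(V^*)$. It contains $L_{1,\mathrm{loc}}(V)$ through the pairing $\int_M\langle u,w\rangle\,d\mathrm{vol}$, and $\mathring{\mathcal D}(V)$ is dense in it by the Hahn–Banach theorem.

For $k\in\mathbb N$, $\lambda\in\mathbb R$ and $1<p\le\infty$, put

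$$
\|u\|_{k,p,\lambda}=\sum_{i=0}^k\big\|\rho^{\lambda+d+i}\,|\nabla^iu|\big\|_{L_p(M)}.
$$

The space $BC^{k,\lambda}(V)$ consists of the $C^k$ sections with $\|u\|_{k,\infty,\lambda}<\infty$. For $p<\infty$, the space $W_p^{k,\lambda}(V)$ is the completion of $\mathcal D(V)$ in $L_{1,\mathrm{loc}}(V)$ under $\|\cdot\|_{k,p,\lambda}$.

Let $1<p<\infty$ and $F\in\{H,B\}$. Write $(\cdot,\cdot)_\theta$ for the complex functor $[\cdot,\cdot]_\theta$ if $F=H$, and for the real functor $(\cdot,\cdot)_{\theta,p}$ if $F=B$. For $0<\theta<1$, set

$$
F_p^{k+\theta,\lambda}=(W_p^{k,\lambda},W_p^{k+1,\lambda})_\theta,\qquad
F_p^{k+1,\lambda}=(W_p^{k,\lambda},W_p^{k+2,\lambda})_{1/2}.
$$

A ring denotes the closure of $\mathring{\mathcal D}$. With $1/p+1/p'=1$, the remaining orders are defined by

$$
F_p^{-s,\lambda}(V)=\big(\mathring F_{p'}^{s,-\lambda}(V^*)\big)'\quad(s>0),\qquad
H_p^{0,\lambda}=W_p^{0,\lambda},\qquad
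B_p^{0,\lambda}=(B_p^{-1,\lambda},B_p^{1,\lambda})_{1/2,p}.
$$

A *type* $A$ is one of the symbols $W_p^k$, $F_p^s$, $\mathring F_p^s$ (with $s\in\mathbb R$), which have exponent $p$, or $BC^k$, which has exponent $p=\infty$. We write $A^\lambda(V)$ for the corresponding space.

We write $A(\mathbb X_j)$ for the space of $E$-valued functions or distributions obtained by the same recipe from the Euclidean metric and $\rho=1$. These are the classical spaces [T1, §§2.4, 2.6, 2.10]. On $\mathbb H^m$, the space $F_p^s$ is the space of restrictions from $\mathbb R^m$ whenever $s\notin\{1/p-1,1/p-2,\dots\}$. This is exactly the range of [A1, Theorem 12.1].

### The theorem

A *localization system* is a bounded family of real functions $\pi_j$ on $Q_j$, vanishing outside one compact subset of $Q$, with $\sum_j(\pi_j\circ\kappa_j)^2=1$ on $M$. Amann's localization systems are of this kind. Their existence is proved at the end of Section 3.

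If $w:Q_j\to E$ has compact support, let $[w]_j$ be the section with components $w$ on $U_j$ that vanishes elsewhere. Put

$$
\varphi_p^\lambda u=\big(\rho_j^{\lambda+m/p}\,\pi_ju_j\big)_{j\in J},\qquad
\psi_p^\lambda v=\sum_j\rho_j^{-\lambda-m/p}\,[\pi_jv_j]_j .
$$

**Theorem 1.** *Let $V$ be a bundle over a charted manifold with a localization system. For every type $A$, with exponent $p$, and every $\lambda\in\mathbb R$, the maps*

$$
A^\lambda(V)\xrightarrow{\ \varphi_p^\lambda\ }\ell_p\big(A(\mathbb X_j)\big)\xrightarrow{\ \psi_p^\lambda\ }A^\lambda(V)
$$

*are bounded, and their composition is the identity. They likewise form a continuous coretraction and retraction between $\mathcal D(V)$ and $\bigoplus_j\mathcal D(\mathbb X_j)$, between $\mathring{\mathcal D}(V)$ and $\bigoplus_j\mathring{\mathcal D}(\mathbb X_j)$, and between $\mathcal D'(V)$ and $\prod_j\mathcal D'(\mathbb X_j)$.*

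*In particular, $u\in\mathcal D'(V)$ belongs to $A^\lambda(V)$ if and only if $\varphi_p^\lambda u\in\ell_p(A(\mathbb X_j))$, and the norm of $\varphi_p^\lambda u$ is an equivalent norm on $A^\lambda(V)$.*

Besides the definitions, the proof uses the density of $\mathcal D(\mathbb X_j)$ in the classical space $W_p^k(\mathbb X_j)$ and two general facts about Banach spaces. For $1<p<\infty$,

$$
\ell_{p'}(Y_j)'=\ell_p(Y_j'),\qquad
\big(\ell_p(Y_j),\ell_p(Z_j)\big)_\theta=\ell_p\big((Y_j,Z_j)_\theta\big). \tag{2}
$$

The second identity holds for both functors and arbitrary Banach couples $(Y_j,Z_j)$, with equivalent norms [T1, Theorem 1.18.1]. All three facts are used in [A1] as well.

## 3. Proof of Theorem 1

### One class of operators

Let $V\to M$ and $\tilde V\to\tilde M$ be bundles, of any degrees, over two charted manifolds with the same data $J,\rho_j,\mathbb X_j$. A *coefficient of weight $\mu$* is a family of smooth maps $a_j:Q_j\to\operatorname{Hom}(E,\tilde E)$, vanishing outside one compact set $K\subset Q$, such that $(\rho_j^\mu a_j)$ is bounded. For $u\in L_{1,\mathrm{loc}}(V)$, define a section of $\tilde V$ by

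$$
T_au=\sum_j[a_ju_j]_j . \tag{3}
$$

Thus we read $u$ in the $j$-th chart of $M$, multiply by $a_j$, and write the result into the $j$-th chart of $\tilde M$. Theorem 1 needs only $\mu=0$; other weights are used for traces.

**Lemma 2.** *The operator $T_a$ is continuous on $\mathcal D$ and on $\mathring{\mathcal D}$, and extends continuously to $\mathcal D'$. It is bounded from $A^\lambda(V)$ to $A^{\lambda+\mu}(\tilde V)$ for every type $A$ and every $\lambda$.*

**Proof.** *The sum is locally finite.* Choose a compact cube $K'\subset Q$ with $K$ in its interior. In the charts, the metric $\rho^{-2}g$ is uniformly comparable to the Euclidean one. Hence there is $\delta>0$ such that no path of $\rho^{-2}g$-length less than $\delta$ that starts in $\kappa_j^{-1}(K)$ leaves the compact set $\kappa_j^{-1}(K')$. So the $\delta$-ball about a point $x$ meets $\kappa_j^{-1}(K)$ only if $x\in U_j$. By (M1), the sets $\kappa_j^{-1}(K)$ form a locally finite family. The same holds in $\tilde M$.

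It follows that $T_a$ is continuous on $\mathcal D$ and preserves $C^k$ regularity. It is also continuous on $\mathring{\mathcal D}$, because charts preserve interiors.

*The estimate.* On $U_j$ we have $d\mathrm{vol}=\rho_j^m(\det h_j)^{1/2}dx$. By (M2), (M3) and (1),

$$
\big\|\rho^{\lambda+d}|u|\big\|_{L_p(U_j)}\sim\rho_j^{\lambda+m/p}\|u_j\|_{L_p(Q_j)} .
$$

The same holds on $\tilde M$. Using (M1) first on $\tilde M$ and last on $M$, we obtain, for $1<p\le\infty$,

$$
\|T_au\|_{0,p,\lambda+\mu}
\lesssim\Big\|\big(\rho_j^{\lambda+\mu+m/p}\|a_ju_j\|_{L_p}\big)_j\Big\|_{\ell_p}
\lesssim\Big\|\big(\rho_j^{\lambda+m/p}\|u_j\|_{L_p}\big)_j\Big\|_{\ell_p}
\lesssim\|u\|_{0,p,\lambda}. \tag{4}
$$

*Two identities.* Integrating each term of (3) in its own chart gives, for $w\in\mathcal D(\tilde V^*)$,

$$
\int_{\tilde M}\langle T_au,w\rangle\,d\mathrm{vol}=\int_M\langle u,T_{a^\dagger}w\rangle\,d\mathrm{vol},
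\qquad a_j^\dagger=\Big(\frac{\det\tilde h_j}{\det h_j}\Big)^{1/2}a_j^{\top}. \tag{5}
$$

Differentiating each term in its own chart by (1) gives, for $u\in C^1$,

$$
\nabla T_au=T_{a\otimes1}\nabla u+T_{a'}u,
\qquad a_j'=\partial a_j+\tilde\Gamma_ja_j-(a_j\otimes1)\Gamma_j . \tag{6}
$$

Here $a^\dagger$ goes from $\tilde V^*$ to $V^*$, while $a\otimes1$ and $a'$ go from $V\otimes T^*M$ and $V$, respectively, to $\tilde V\otimes T^*\tilde M$. All three are again coefficients of weight $\mu$. By (5), the transpose of $T_{a^\dagger}$ on $\mathring{\mathcal D}$ is the continuous extension of $T_a$ to $\mathcal D'$.

*Conclusion.* We prove $\|T_au\|_{k,p,\lambda+\mu}\lesssim\|u\|_{k,p,\lambda}$ for $u\in C^k$ by induction on $k$, for all bundles and coefficients at once. The case $k=0$ is (4). By (6) and the induction hypothesis,

$$
\begin{aligned}
\|T_au\|_{k+1,p,\lambda+\mu}
&=\|T_au\|_{0,p,\lambda+\mu}+\|\nabla T_au\|_{k,p,\lambda+\mu}\\
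&\lesssim\|u\|_{k,p,\lambda}+\|\nabla u\|_{k,p,\lambda}
\lesssim\|u\|_{k+1,p,\lambda}.
\end{aligned}
$$

This settles $BC^k$ and, by completion, $W_p^k$. Interpolation gives $F_p^s$ for $s>0$. Whenever the claim holds for $F_p^s$, it holds for $\mathring F_p^s$, because $T_a$ preserves $\mathring{\mathcal D}$.

In particular, for $s>0$ the operator

$$
T_{a^\dagger}:\mathring F_{p'}^{s,-\lambda-\mu}(\tilde V^*)\to\mathring F_{p'}^{s,-\lambda}(V^*)
$$

is bounded. Its transpose is $T_a:F_p^{-s,\lambda}(V)\to F_p^{-s,\lambda+\mu}(\tilde V)$. One more interpolation gives $B_p^0$. ∎

### The flat model

Let $X=\bigsqcup_j\mathbb X_j$. On the component $\mathbb X_j$ take the metric $\rho_j^2|dx|^2$, the constant function $\rho=\rho_j$, and the identity chart on $Q_j$. Then $X$ is a charted manifold. The trivial bundle $\mathbf E=X\times E$, with the standard metric and connection, has degree $0$. A section of $\mathbf E$ is a sequence of functions $v_j$ on $\mathbb X_j$. This identification extends by continuity to distributions, and

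$$
\mathcal D(\mathbf E)=\bigoplus_j\mathcal D(\mathbb X_j),\qquad
\mathring{\mathcal D}(\mathbf E)=\bigoplus_j\mathring{\mathcal D}(\mathbb X_j),\qquad
\mathcal D'(\mathbf E)=\prod_j\mathcal D'(\mathbb X_j).
$$

**Lemma 3.** *For every type $A$, with exponent $p$, the map $D_p^\lambda v=(\rho_j^{\lambda+m/p}v_j)_j$ is an isomorphism from $A^\lambda(\mathbf E)$ onto $\ell_p(A(\mathbb X_j))$.*

**Proof.** On $\mathbb X_j$ we have $\rho^i|\nabla^iv|=|\partial^iv_j|$ and $d\mathrm{vol}=\rho_j^m\,dx$. This proves the claim for $BC^k$. It also proves it for $W_p^k$, since $\bigoplus_j\mathcal D(\mathbb X_j)$ is dense in $\ell_p(W_p^k(\mathbb X_j))$.

All other types are built from the Sobolev spaces by interpolation, closure of $\mathring{\mathcal D}$, and duality. Each operation preserves the claim. For interpolation this is (2). For closure it holds because finitely supported sequences are dense in an $\ell_p$-sum. For duality it follows from (2) and

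$$
\int_X\langle v,w\rangle\,d\mathrm{vol}=\sum_j\int_{\mathbb X_j}\big\langle(D_p^\lambda v)_j,(D_{p'}^{-\lambda}w)_j\big\rangle\,dx. \qquad∎
$$

**Proof of Theorem 1.** The family $(\pi_j)$ is a coefficient of weight $0$ in both directions. Let $\varphi$ be the operator $T_\pi$ from $V$ to $\mathbf E$, and let $\psi$ be the operator $T_\pi$ from $\mathbf E$ to $V$. By Lemma 2, both are continuous on all the spaces in question. Moreover,

$$
\psi\varphi u=\sum_j(\pi_j\circ\kappa_j)^2u=u
$$

on $\mathcal D(V)$, and hence on $\mathcal D'(V)$ by density. Since $\varphi_p^\lambda=D_p^\lambda\varphi$ and $\psi_p^\lambda=\psi(D_p^\lambda)^{-1}$, Lemma 3 finishes the proof. ∎

The modified pair of [A1, Theorem 11.1] is covered by the same argument, with the coefficients $\pi_j(\det h_j)^{1/2}$ and $\pi_j(\det h_j)^{-1/2}$.

**Existence of localization systems.** Assume, as in [A1], that the sets $\kappa_j^{-1}(rQ_j)$ cover $M$ for some $r<1$. Choose real $\eta,\chi\in C_c^\infty(Q)$ with $\eta=1$ on $rQ$ and $\chi=1$ near $\operatorname{supp}\eta$. On $M$ put $f=T_{\eta^2}1=\sum_j(\eta\circ\kappa_j)^2$, so that $f\ge1$. Apply Lemma 2 for $BC^{k,0}$ and trivial line bundles, first from $M$ to $M$ and then from $M$ to $X$. It shows that $T_\chi f=(\chi f_j)$ is a bounded family. Hence $\pi_j=\eta f_j^{-1/2}$ is a localization system.

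## 4. Traces

Keep the hypotheses of Theorem 1 and suppose $\partial M\ne\emptyset$. Restrict all data to the boundary, keeping the indices with $\mathbb X_j=\mathbb H^m$. Then $\partial M$ is a charted manifold of dimension $m-1$ with a localization system, and its flat model is $\partial X$. The bundle $\dot V=V|_{\partial M}$ has degree $d$. A dot marks boundary objects. If $m=1$, all model spaces on $\mathbb R^0$ equal $E$.

Let $n$ be the inward unit normal. For $u\in\mathcal D(V)$ put

$$
\gamma_ku=\big\langle\nabla^ku|_{\partial M},n^{\otimes k}\big\rangle .
$$

On $\mathbb H^m$ put $t_kv=\partial_1^kv|_{x^1=0}$. As in [A1], we use the classical half-space results ([T1, §§2.9.3–2.9.4]; [A3, Theorems 4.6.2, 4.6.3]).

- **(E1)** For $s>k+1/p$, the map $t_k:F_p^s(\mathbb H^m)\to B_p^{s-k-1/p}(\mathbb R^{m-1})$ is bounded. It has a bounded right inverse $e_k$, independent of $F,s,p$, with $t_ie_k=0$ for $i<k$.
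- **(E2)** For $s>0$ with $s\notin\mathbb N+1/p$, the space $\mathring F_p^s(\mathbb H^m)$ consists of the $v\in F_p^s(\mathbb H^m)$ with $t_iv=0$ for all $i<s-1/p$.

**Theorem 4** ([A1, Theorems 10.1 and 11.3]).

(a) *For $s>k+1/p$, the map $\gamma_k$ extends to a bounded operator*

$$
\gamma_k:F_p^{s,\lambda}(V)\to B_p^{s-k-1/p,\;\lambda+k+1/p}(\dot V).
$$

*It has a bounded right inverse $\gamma_k^c$, independent of $F,s,p,\lambda$, with $\gamma_i\gamma_k^c=0$ for $i<k$.*

(b) *For $s>0$ with $s\notin\mathbb N+1/p$, the space $\mathring F_p^{s,\lambda}(V)$ consists of the $u\in F_p^{s,\lambda}(V)$ with $\gamma_iu=0$ for all $i<s-1/p$.*

**Proof.** Test sections are dense in each $F_p^{s,\lambda}$ with $s>0$, because the smaller space of the defining couple is dense in the interpolation space.

Let $t_0$ and $e_k$ act on the flat model component by component, with $e_kf=0$ on components without boundary. Since $\lambda+m/p=(\lambda+1/p)+(m-1)/p$, Lemma 3 and (E1) give bounded maps

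$$
t_0:F_p^{s,\lambda}(\mathbf E)\to B_p^{s-1/p,\,\lambda+1/p}(\dot{\mathbf E}),\qquad
e_k:B_p^{s-k-1/p,\,\lambda+1/p}(\dot{\mathbf E})\to F_p^{s,\lambda}(\mathbf E). \tag{7}
$$

In the $j$-th chart, $n=\operatorname{grad}x^1/|\operatorname{grad}x^1|$. Write $h_j^{il}$ for the entries of $h_j^{-1}$. The components of $n$ are then

$$
n_j^i=\rho_j^{-1}h_j^{i1}\big(h_j^{11}\big)^{-1/2}.
$$

Put $\nu_j=n_j^1>0$. By (M3), the families $(\rho_jn_j)$ and $((\rho_j\nu_j)^{-1})$ are bounded.

*Boundedness.* For $k=0$, use $\gamma_0=\dot\psi\,t_0\,\varphi$ and (7). For general $k$, contraction with $n^{\otimes k}$ is the operator $T_c$ from $\partial M$ to itself with $c_j=\pi_j^2\langle\,\cdot\,,n_j^{\otimes k}\rangle$, a coefficient of weight $k$. The map

$$
\nabla^k:F_p^{s,\lambda}(V)\to F_p^{s-k,\lambda}\big(V\otimes T^*M^{\otimes k}\big)
$$

is bounded, by the definition of the Sobolev norms and interpolation. So $\gamma_k=T_c\gamma_0\nabla^k$ is bounded as claimed.

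*The right inverse.* The family $b_j=\pi_j\nu_j^{-k}$ is a coefficient of weight $-k$ from $\dot V$ to $\dot{\mathbf E}$. Define

$$
\gamma_k^c=\psi\,e_k\,T_b .
$$

By Lemma 2 and (7), this operator is bounded between the stated spaces. It does not depend on $F,s,p,\lambda$.

For smooth $u$, the components of $\nabla^ku$ are $\partial^ku_j$ plus terms of lower order. Therefore

$$
(\gamma_ku)_j=\nu_j^k\,t_ku_j+\sum_{i<k}P_{jki}\,t_iu_j, \tag{8}
$$

where the $P_{jki}$ are tangential differential operators with smooth coefficients. No bounds on them are needed.

Let $f\in\mathcal D(\dot V)$. Then $\gamma_k^cf$ is the finite sum of the sections $[w_j]_j$, where $w_j=\pi_je_k(b_jf_j)$. Each $w_j$ is smooth, because $e_k(b_jf_j)$ lies in $H_p^s(\mathbb H^m)$ for all large $s$. By Leibniz' rule and (E1),

$$
t_iw_j=0\quad(i<k),\qquad t_kw_j=\pi_j^2\nu_j^{-k}f_j .
$$

Apply (8) to each summand in its own chart. This gives $\gamma_i[w_j]_j=0$ for $i<k$ and $\gamma_k[w_j]_j=[\pi_j^2f_j]_j$. Summing over $j$ yields $\gamma_i\gamma_k^cf=0$ and $\gamma_k\gamma_k^cf=f$. Density proves (a).

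*The kernel.* The traces in (b) vanish on $\mathring F_p^{s,\lambda}(V)$ by continuity. For the converse, solve the triangular system (8) and use Leibniz' rule. For $u\in\mathcal D(V)$ this gives

$$
t_k(\pi_ju_j)=\sum_{i\le k}R_{jki}\,(\gamma_iu)_j ,
$$

where the $R_{jki}$ are tangential differential operators with smooth, compactly supported coefficients. If $k<s-1/p$, both sides are continuous from $F_p^{s,\lambda}(V)$ to $\mathcal D'(\mathbb R^{m-1})$. So the identity holds on all of $F_p^{s,\lambda}(V)$.

Now suppose the traces of $u$ in (b) vanish. Then $\pi_ju_j\in\mathring F_p^s(\mathbb X_j)$ for every $j$, by (E2) on half-spaces and by $\mathring F_p^s=F_p^s$ on $\mathbb R^m$. Theorem 1 gives $u=\psi_p^\lambda\varphi_p^\lambda u\in\mathring F_p^{s,\lambda}(V)$. ∎

The argument does not require $\partial_1$ to be normal to the boundary. As in [A1, Corollary 10.2], a right inverse of $(\gamma_0,\dots,\gamma_k)$ is given by $(f^{(0)},\dots,f^{(k)})\mapsto u^{(k)}$, where $u^{(-1)}=0$ and

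$$
u^{(i)}=u^{(i-1)}+\gamma_i^c\big(f^{(i)}-\gamma_iu^{(i-1)}\big).
$$

## 5. Hölder spaces, embeddings, interpolation and products

Add the type $BC^{k+\theta}=(BC^k,BC^{k+1})_{\theta,\infty}$, with exponent $\infty$. On the model spaces it is the classical Hölder space. Lemma 2 holds for it by interpolation. Lemma 3 holds because the $K$-functional of a couple of $\ell_\infty$-sums satisfies

$$
\sup_jK(t,v_j)\le K(t,v)\le2\sup_jK(t,v_j),
$$

as one sees by decomposing each $v_j$ separately. So Theorem 1 holds for this type. In particular, $BC^{k+\theta,\lambda}(V)$ is the image of $\ell_\infty(BC^{k+\theta}(\mathbb X_j))$ under $\psi_\infty^\lambda$, which is its definition in [A1, §8]. This is the identity asked for in [A1, Remark 8.2]. Interpolation descriptions of these spaces were already obtained in [A2, §12]; see also [SS].

**Corollary 5.** *Keep the hypotheses of Theorem 1. Let $A,A_0,A_1$ be types with exponents $p,p_0,p_1$. Each hypothesis on $\mathbb X$ below is assumed for all model spaces $\mathbb X=\mathbb X_j$.*

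(a) *If $A_0(\mathbb X)\hookrightarrow A(\mathbb X)$ and $p_0\le p$, then $A_0^\lambda(V)\hookrightarrow A^{\lambda+m/p_0-m/p}(V)$. In particular, $H_p^{k,\lambda}(V)=W_p^{k,\lambda}(V)$.*

(b) *Let $p=p_0=p_1<\infty$, and let $(\cdot,\cdot)_\theta$ be either functor in (2). If $(A_0(\mathbb X),A_1(\mathbb X))_\theta=A(\mathbb X)$, then*

$$
\big(A_0^{\lambda_0}(V),A_1^{\lambda_1}(V)\big)_\theta=A^{(1-\theta)\lambda_0+\theta\lambda_1}(V).
$$

(c) *Suppose that the three types consist of locally integrable functions, that $1/p\le1/p_0+1/p_1$, and that multiplication of scalar functions is bounded from $A_0(\mathbb X)\times A_1(\mathbb X)$ to $A(\mathbb X)$. Then the tensor product is bounded,*

$$
A_0^{\lambda_0}(V_0)\times A_1^{\lambda_1}(V_1)\to A^\lambda(V_0\otimes V_1),\qquad
\lambda=\lambda_0+\lambda_1+\frac m{p_0}+\frac m{p_1}-\frac mp .
$$

**Proof.** On the flat model, Lemma 3 reduces each claim to one about sequences. Part (a) becomes $\ell_{p_0}\subset\ell_p$, and part (c) becomes Hölder's inequality. Part (b) follows from (2), because multiplying the norms of a couple by $c_0$ and $c_1$ multiplies the interpolation norm by $c_0^{1-\theta}c_1^\theta$.

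The operators $\varphi$ and $\psi$ do not depend on the type or on $\lambda$, and $\psi\varphi=\mathrm{id}$. This carries (a) and (b) to $M$. For (c), choose $\chi\in C_c^\infty(Q)$ equal to $1$ on the supports of all $\pi_j$. Then

$$
u\otimes v=T_\chi(\varphi u\otimes\varphi v),
$$

where $T_\chi$ goes from $X$ to $M$, and Lemma 2 applies. ∎

Inserting the classical Euclidean results gives the weighted Sobolev embedding, interpolation and multiplier theorems; compare [A1, §§14, 13 and 9]. Contractions are covered by Lemma 2, since a contraction $C$ is the operator $T_a$ from $M$ to $M$ with $a_j=\pi_j^2C$. For $p<\infty$, reflexivity and the density of test sections pass from the model spaces to their $\ell_p$-sums, and then to $A^\lambda(V)$ by Theorem 1.

## References

[A1] H. Amann, *Function spaces on singular manifolds*, Math. Nachr. 286 (2013), 436–475; arXiv:1106.2033.

[A2] H. Amann, *Anisotropic function spaces on singular manifolds*, arXiv:1204.0606.

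[A3] H. Amann, *Anisotropic Function Spaces and Maximal Regularity for Parabolic Problems. Part 1: Function Spaces*, Matfyzpress, Prague, 2009.

[AGN] B. Ammann, N. Große, V. Nistor, *Well-posedness of the Laplacian on manifolds with boundary and bounded geometry*, arXiv:1611.00281.

[BDK] M. Bownik, K. Dziedziul, A. Kamont, *Smooth orthogonal projections on Riemannian manifold*, arXiv:1803.03634.

[DLN] B. Daniel, S. Labrunie, V. Nistor, *Uniform estimates for a family of Poisson problems: 'rounding off the corners'*, arXiv:2406.04773.

[GN] N. Große, V. Nistor, *Uniform Shapiro–Lopatinski conditions and boundary value problems on manifolds with bounded geometry*, arXiv:1703.07228.

[GS] N. Große, C. Schneider, *Sobolev spaces on Riemannian manifolds with bounded geometry: general coordinates and traces*, arXiv:1301.2539.

[KN] M. Kohr, V. Nistor, *Sobolev spaces and ∇-differential operators on manifolds I: basic properties and weighted spaces*, arXiv:2010.15432.

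[SS] Y. Shao, G. Simonett, *Continuous maximal regularity on uniformly regular Riemannian manifolds*, arXiv:1309.2041.

[T1] H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, Amsterdam, 1978.

[T2] H. Triebel, *Theory of Function Spaces II*, Birkhäuser, Basel, 1992.

[VSD] C. D. Velázquez-Mendoza, M. de los Á. Sandoval-Romero, R. Diaz Carlos, *Global Analysis: An Introduction to Nonlinear Analysis and Its Variational Methods on Riemannian Manifolds*, arXiv:2609.14580.
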